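\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Ac}{\mathcal A}\newcommand{\Bc}{\mathcal B}\newcommand{\Ec}{\mathcal E}
\newcommand{\Fc}{\mathcal F}\newcommand{\Gc}{\mathcal G}\newcommand{\Hc}{\mathcal H}
\newcommand{\Ic}{\mathcal I}\newcommand{\Mc}{\mathcal M}\newcommand{\Oc}{\mathcal O}
\newcommand{\Pc}{\mathcal P}\newcommand{\Tc}{\mathcal T}\newcommand{\Uc}{\mathcal U}
\newcommand{\Gt}{\widetilde{\mathcal G}}\newcommand{\Ls}{\mathscr L}
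\newcommand{\ff}{\mathfrak f}\newcommand{\gf}{\mathfrak g}
\newcommand{\Fq}{\mathbb F_q}\newcommand{\Z}{\mathbb Z}\newcommand{\Gm}{\mathbb G_m}
\newcommand{\bK}{\breve K}\newcommand{\bO}{\breve{\mathcal O}}
\newcommand{\umu}{\underline\mu}\newcommand{\ad}{\mathrm{ad}}
\DeclareMathOperator{\Sht}{Sht}\DeclareMathOperator{\Bun}{Bun}\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Spec}{Spec}\DeclareMathOperator{\Lie}{Lie}\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\End}{End}\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\SL}{SL}\DeclareMathOperator{\SO}{SO}
\newcommand{\Shtm}{\Sht^{\leq\umu}}
\newcommand{\SSht}{\mathscr S\mathrm{ht}}

\begin{document}

\title[Integral models for bounded subsets of the building]{Integral models of moduli spaces of shtukas for arbitrary bounded subsets of the Bruhat--Tits building}
\author{Claude}
\date{Autonomous unpublished manuscript}

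\begin{abstract}
Bieker constructed integral models of moduli spaces of shtukas whose level is the stabiliser of a bounded subset of one apartment. We remove the hypothesis that the subset lies in an apartment, for every reductive group and in every characteristic. The level is defined by the closure of the diagonal in a product of parahoric group schemes. Its moduli space of shtukas is locally closed in the limit of the parahoric moduli spaces, and this leads to integral models with proper, surjective and generically \'etale level maps. We prove that the closure is smooth under an explicit condition on the characteristic. For quasi-split groups the condition is sharp: when it fails, the immersion theorem is false for the smoothening of the closure.
\end{abstract}

\maketitle

\section{Introduction}

The bad local factors of the zeta function of a Shimura variety are studied through nearby cycles on integral models. To compare different levels one needs models with proper transition maps, and to see all automorphic representations one needs them for arbitrarily small level subgroups. The general constructions available mostly concern parahoric level \cite{KP18} or levels slightly below it \cite{PR26}. We consider the corresponding problem over function fields, for the moduli spaces of global shtukas of \cite{Dri87,Var04,AH}.

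Level maps between parahoric moduli spaces of shtukas were studied by Breutmann \cite{Bre19}. Bieker went beyond parahoric level, first for Drinfeld shtukas \cite{BieD} and then for all reductive groups \cite{Bie}; see \cite{Bie26} for an arithmetic application of shtukas at such levels. The level subgroups in \cite{Bie} are stabilisers of bounded subsets of a single apartment of the Bruhat--Tits building. Each of them contains the maximal compact subgroup of a maximal split torus, so they cannot be made small. The case of an arbitrary bounded subset, such as a ball, is raised in \cite[Remark 1.0.3]{Bie} and is treated conditionally in \cite[Section 5.3]{Bie}. We settle it here.

Let $X$ be a smooth projective geometrically connected curve over $\Fq$, of characteristic $p$ and with function field $F$. We fix a connected reductive $F$-group $G$, a parahoric model $\Gc\to X$, and a closed point $x_0$. Write $U=X\setminus\{x_0\}$, $K=F_{x_0}$, and $\Oc$ for the ring of integers of $K$. A \emph{complex} is a non-empty bounded closed convex union $\Omega$ of facets of the reduced building $\Bc$ of $G_K$. It need not lie in an apartment. We put
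$$\Gc_\Omega=\text{schematic closure of the diagonal }G_K\text{ in }\prod_{\ff\prec\Omega}\Gc_\ff,\qquad J_\Omega=\Gc_\Omega(\Oc)=\bigcap_{\ff\prec\Omega}\Gc_\ff(\Oc),$$
where $\ff$ runs through the facets of $\Omega$ and $\Gc_\ff$ is the parahoric group scheme. Every non-empty bounded subset of $\Bc$ gives the same group scheme as some complex, and inside an apartment we recover the group schemes of Bruhat and Tits (Lemma \ref{lemBasic}). We extend these group schemes to $X$ by glueing with $\Gc|_U$.

Let $\umu=(\mu_i)_{i\in I}$ be a tuple of conjugacy classes of geometric cocharacters of $G$. Let $\Shtm_{\Gc_\Omega}$ be the stack of $\Gc_\Omega$-shtukas bounded by $\umu$, and let $\Shtm_{J_\Omega}$ be the usual stack of shtukas with legs in $U$ and level $J_\Omega$; see Section \ref{secSht}.

\begin{definition}[compare Definition \ref{defModel}]
The \emph{integral model} $\SSht^{\leq\umu}_\Omega$ is the schematic image of $\Shtm_{J_\Omega}$ in
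$$\Ls_\Omega=\varprojlim_{\ff\prec\Omega}\Shtm_{\Gc_\ff}.$$
\end{definition}

Our main result has no hypothesis on $G$, $p$ or $\Omega$.

\begin{theorem}[compare Theorems \ref{thmImm} and \ref{thmLevel}]\label{thmA}
Let $\Omega$ be a complex.
\begin{enumerate}
\item The map $\Shtm_{\Gc_\Omega}\to\Ls_\Omega$ is schematic and a quasi-compact locally closed immersion. Over $U^I$ it is open and closed.
\item The stack $\Shtm_{J_\Omega}$ is open and closed in $\Shtm_{\Gc_\Omega}|_{U^I}$. Its closure $\Sht^+_\Omega$ in $\Shtm_{\Gc_\Omega}$ is a dense open substack of $\SSht^{\leq\umu}_\Omega$, with equality over $U^I$. If $\Gc_\Omega$ is smooth with connected fibres, then $\Sht^+_\Omega=\Shtm_{\Gc_\Omega}$.
\item For a complex $\Omega'\subseteq\Omega$ there is a level map $\SSht^{\leq\umu}_\Omega\to\SSht^{\leq\umu}_{\Omega'}$. It is schematic, proper and surjective, and over $U^I$ it is finite \'etale of degree $[J_{\Omega'}:J_\Omega]$. The Hecke action of $G(K)$ extends to the tower $(\SSht^{\leq\umu}_\Omega)_\Omega$.
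\end{enumerate}
\end{theorem}

For $\Omega$ in an apartment this recovers \cite[Theorem 1.0.2]{Bie}. The group scheme $\Gc_\Omega$ is also smooth with connected fibres for every $\Omega$ if $G=\GL_r$. For split adjoint groups without factors of type $G_2$, suitable balls give exactly the principal congruence group schemes (Examples \ref{exGL} and \ref{exBall}). If $G_K$ is adjoint without anisotropic factors, then $G(K)$ acts faithfully on $\Bc$, so the $J_\Omega$ form a basis of neighbourhoods of the identity.

In general $\Gc_\Omega$ is not smooth. In \cite[Section 5.3]{Bie} it is replaced by its group smoothening $\Gt_\Omega$. We determine when the immersion theorem survives this replacement. Let $\bK$ be the completed maximal unramified extension of $K$, let $T$ be the centraliser of a maximal split torus of $G_{\bK}$, and let $\breve\Phi$ be the relative root system of $G_{\bK}$.

\begin{condition}\label{cond}\leavevmode
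\begin{enumerate}
\item[(G1)] The prime $p$ is good for $\breve\Phi$. That is, $p\neq2$ if some component is not of type $A_n$ (this includes all $BC_n$), $p\neq3$ if some component is exceptional, and $p\neq5$ if some component is $E_8$.
\item[(G2)] The map $\Tc\to\Tc_\ad$ of connected N\'eron models of $T$ and $T/Z(G)$ is smooth.
\end{enumerate}
\end{condition}

Part (G2) is empty for adjoint groups. For tamely ramified groups it says that $Z(G)$ is smooth.

\begin{theorem}[compare Theorems \ref{thmSmooth} and \ref{thmSharp}]\label{thmB}\leavevmode
\begin{enumerate}
\item Under Condition \ref{cond}, $\Gc_\Omega$ is smooth for every complex $\Omega$, so that $\Gt_\Omega=\Gc_\Omega$.
\item For arbitrary $G$ and $\Omega$ the following are equivalent:
\begin{enumerate}
\item $\Shtm_{\Gt_\Omega}\to\Ls_\Omega$ is an immersion for all $I$ and $\umu$;
\item $\Bun_{\Gt_\Omega}\to\varprojlim_{\ff\prec\Omega}\Bun_{\Gc_\ff}$ is a quasi-compact immersion;
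\item $\Lie\Gt_\Omega=\bigcap_{\ff\prec\Omega}\Lie\Gc_\ff$ in $\Lie G_K$.
\end{enumerate}
\item If $G_K$ is quasi-split, these statements hold for all $\Omega$ if and only if Condition \ref{cond} holds.
\end{enumerate}
\end{theorem}

For groups that are not quasi-split we have the criterion (2) and the sufficiency (1), but we do not give a classification.

\begin{remark}
Statement (b) is the second half of \cite[Condition 5.3.1]{Bie}. The first half, which asks that $\Gt_\Omega$ be the limit of the $\Gc_\ff$, already fails for $\GL_2$ (Example \ref{exGL}). Two assertions of that section need to be corrected. The map in (a) is not always a monomorphism (Example \ref{exSL2}, compare \cite[Proposition 5.3.2 (1)]{Bie}). Also, if one takes the closure of all of $\Shtm_{\Gc_\Omega}$ instead of $\Sht^+_\Omega$, level maps can fail to be surjective, even for smooth $\Gc_\Omega$ (Example \ref{exSO5}, compare \cite[Remark 5.3.3]{Bie}). Neither point affects subsets of an apartment.
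\end{remark}

We add two complements. First, one may insist on the smooth group scheme with connected fibres $\Gc^\circ_\Omega\subseteq\Gt_\Omega$. Its stack of shtukas always has a relative compactification with proper surjective level maps, which is finite over $\Ls_\Omega$ (Theorem \ref{thmConn}). Second, some restriction on the level is unavoidable: for split groups of rank at least two, no functorial relative compactification exists on the class of \emph{all} smooth models (Proposition \ref{propNoGo}).

We turn to the proofs. Inside an apartment, Bieker shows by deformation theory that $\Bun_{\Gc_\Omega}$ is open in the limit of the $\Bun_{\Gc_\ff}$. This is false in general. We show instead that the quotient $(\prod\Gc_\ff)/\Gc_\Omega$ is quasi-affine, by an argument with divisors in the style of Raynaud \cite{Ray70}. Being a $\Gc_\Omega$-bundle then means that a certain section of a quasi-affine scheme extends across $x_0$, which is a locally closed condition. The passage from bundles to shtukas and the treatment of level maps follow \cite{Bie}.

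For smoothness we compare all the $\Gc_\ff$ with their Lie algebras by one map $G\to\Lie G$. This is the quasi-logarithm of Bardsley--Richardson \cite{BR85} and Kazhdan--Varshavsky \cite{KV06}, which comes from Richardson's reductive pairs \cite{Ric67}. We combine it with tame descent, as used for instance in \cite{KP18}. The outcome is analogous to Herpel's theorem on smoothness of centralisers \cite{Her13}.

\subsection*{Organisation}
Section \ref{secSht} recalls moduli spaces of shtukas and proves a lemma on their bounds. Section \ref{secGroups} studies the group schemes $\Gc_\Omega$, and Section \ref{secTors} their torsors. The integral models are constructed in Section \ref{secModels}. Theorem \ref{thmA} does not depend on the smoothness results.

\subsection*{Notation}
We choose a uniformiser $t\in F$ at $x_0$, so $K=k(\!(t)\!)$, $\bK=\bar k(\!(t)\!)$ and $\bO=\bar k[\![t]\!]$. A \emph{model} is a flat affine $\Oc$-group scheme of finite type with generic fibre $G_K$. Its extension to $X$ by $\Gc|_U$ has the same name. Maps of models are the identity on generic fibres. For a point $y$ of the building, $\Gc_y$ is the parahoric model and $\gf_y$ is its Lie algebra. The loop groups are $L^+\Hc(R)=\Hc(R[\![t]\!])$ and $LG(R)=G(R(\!(t)\!))$ for $k$-algebras $R$. For an $\Fq$-algebra $R$ we put $\Oc_R=(k\otimes_{\Fq}R)[\![t]\!]$ and $K_R=\Oc_R[1/t]$. Finally, $\sigma$ is the endomorphism of $X_S$ induced by the $q$-Frobenius of $S$.

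\section{Moduli spaces of bounded global shtukas}\label{secSht}

\subsection{Global shtukas}
Fix a partition $(I_1,\dots,I_m)$ of $I$. Let $X_{\umu}$ be the product of the normalisations of $X$ in the reflex fields of the $\mu_i$. All stacks of shtukas are taken over $X_{\umu}$, and ``over $U^I$'' refers to the preimage of $U^I$.

For a model $\Hc$, an $S$-point of $\Sht_\Hc$ consists of legs $(x_i)\in X_{\umu}(S)$ and a chain
$$\Ec_m\overset{\varphi_m}{\dashrightarrow}\cdots\overset{\varphi_1}{\dashrightarrow}\Ec_0\xrightarrow{\ \theta\ }\sigma^*\Ec_m$$
of fppf $\Hc$-torsors on $X_S$. Here $\theta$ is an isomorphism, and $\varphi_j$ is an isomorphism outside the graphs of the $x_i$ with $i\in I_j$.

For smooth $\Hc$, the closed substack $\Shtm_\Hc$ is defined by the Beilinson--Drinfeld Schubert variety $\Gr^{\leq\umu}_\Hc$, which is reduced and is the closure of its generic fibres \cite[Sections 2.4 and 3.1]{Bie}. Over $U^I$ this condition only involves $\Gc|_U$, so it makes sense for every model. For $\Hc=\Gc_\Omega$ we define $\Shtm_\Hc$ as the schematic closure in $\Sht_\Hc$ of the bounded locus over $U^I$. By (1) below, the two definitions agree when $\Gc_\Omega$ is smooth.

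Let $\Shtm_\infty$ classify bounded shtukas over $R$ with legs in $U$, whose torsors are given only on $U_R$, together with trivialisations over $K_R$ compatible with the $\varphi_j$ and $\theta$. The group $G(K)$ acts on the trivialisations. For an open subgroup $J$ of a parahoric subgroup, put $\Shtm_J=\Shtm_\infty/J$. We use the following known facts.

\begin{proposition}\label{propKnown}
Let $\Hc$ be a smooth model.
\begin{enumerate}
\item $\Shtm_\Hc$ is a reduced Deligne--Mumford stack locally of finite type, and its part over $U^I$ is dense.
\item If $\Hc\to\Hc'$ is a map of smooth models with connected fibres, then $\Shtm_\Hc\to\Shtm_{\Hc'}$ is schematic, separated and of finite type. It is proper if $\Hc$ is parahoric.
\item If $\Hc$ has connected fibres, glueing in the trivial torsor at $x_0$ makes $\Shtm_\infty$ a pro-\'etale $\Hc(\Oc)$-torsor over $\Shtm_\Hc|_{U^I}$.
\end{enumerate}
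\end{proposition}
\begin{proof}
By the local model theorem \cite[Proposition 3.4.2]{Bie}, $\Shtm_\Hc$ is smooth over a quotient of $\Gr_\Hc^{\leq\umu}$ by a smooth group scheme. This gives (1). Part (2) is \cite[Corollary 3.5.7]{Bie}. Part (3) is the standard consequence of Beauville--Laszlo glueing and Lang's theorem; compare \cite[Proposition 2.16]{Var04} and \cite[Theorem 3.5.5]{Bie}.
\end{proof}

\subsection{Special fibres of Schubert varieties}
The next lemma will turn tangent vectors of loop groups into bounded shtukas. Let $\bar x_0\in X(\bar k)$ be the point given by $k\subset\bar k$.

\begin{lemma}\label{lemSchubert}
Let $\Hc$ be a smooth model and $\ff$ a facet. There are $I$, $\umu$ and a point $\underline y\in X_{\umu}(\bar k)$ above $(\bar x_0,\dots,\bar x_0)$ such that, for the trivial partition of $I$, the map $(L^+\Gc_\ff)_{\bar k}\to(LG/L^+\Hc)_{\bar k}$ factors through the fibre of $\Gr^{\leq\umu}_\Hc$ at $\underline y$.
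\end{lemma}
\begin{proof}
The source is integral, so it suffices to treat a geometric generic point. This is an element $g\in G(E)$, where $E=\ell(\!(t)\!)$ and $\ell\supseteq\bar k$ is algebraically closed.

There is a rational map $\gamma\colon\mathbb A^1_E\dashrightarrow G_E$, defined at $0$ and $1$, with $\gamma(0)=1$ and $\gamma(1)=g$. Indeed, the elements with this property form a subgroup. As $G_E$ is quasi-split, $G(E)$ is generated by the points of a maximal torus and of unipotent groups that are affine spaces. Since $H^1(E,-)$ vanishes on tori, the points of the torus all come from an induced torus, which is open in an affine space.

Let $A=\ell[\![s,t]\!]$, $z=t^N/(s+t^N)$ and $\tilde g=\gamma(z)$. As $z\equiv1\bmod s$, the point $\tilde g$ lies in $G(A_{(s)})$ and reduces to $g$. For $h$ in a finite set of generators of the coordinate ring of $\Hc$, we can write
$$h(\tilde g)=h(1)+\frac{zP(z)}{1+zQ(z)}$$
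with polynomials $P,Q$ over $E$ independent of $N$. Since $z\in t^NA_{(t)}$, we get $\tilde g\in\Hc(A_{(t)})$ for large $N$. The ring $A$ is factorial. Hence $\tilde g\in\Hc(A[1/w])$ for a non-unit $w$ divisible by neither $s$ nor $t$.

By Weierstrass preparation we may take $w$ to be a distinguished polynomial in $t$. Its distinct roots $(\zeta_i)_{i\in I}$ are non-zero elements of the maximal ideal of a valuation ring $V$ finite over $\ell[\![s]\!]$. They define points of $X(V)$ specialising to $\bar x_0$, and the completion of $X_V$ along their graphs is $V[\![t]\!]$. Thus $\tilde g$ is a $V$-point of the Beilinson--Drinfeld Grassmannian of $\Hc$ with special point $g$.

At the generic point of $V$ the legs are distinct and lie over the generic point of $X$. After enlarging $V$, this point therefore lies in a product of Schubert varieties, for some $\umu$ and some lift of the legs to $X_{\umu}(V)$. Then the whole $V$-point lies in the closed subscheme $\Gr_\Hc^{\leq\umu}$. The special point $\underline y$ of the legs is defined over $\bar k$, because $X_{\umu}\to X^I$ is finite.
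\end{proof}

\section{Group schemes for bounded subsets of the building}\label{secGroups}

\subsection{The closure of the diagonal}
We recall three facts from Bruhat--Tits theory.
\begin{enumerate}
\item[(BT1)] Let $Y$ be a smooth affine $\bO$-scheme and $Y'$ an affine one. A map of generic fibres that sends $Y(\bO)$ into $Y'(\bO)$ extends to $Y\to Y'$ \cite[1.7]{BT84}.
\item[(BT2)] A non-empty bounded subset $\Sigma$ of an apartment has a Bruhat--Tits group scheme. It is a smooth model with connected fibres, and its $\bO$-points are the elements of the kernel of the Kottwitz map on $G(\bK)$ that fix $\Sigma$ pointwise \cite{BT84}, \cite[Proposition 3, Remark 4]{HR08}.
\item[(BT3)] For quasi-split $G$, this model contains $\Tc$ and smooth models $\Uc_{a,\Sigma}$ of the root groups $U_a$ as closed subgroups. The big cell $\prod_{a<0}\Uc_{a,\Sigma}\times\Tc\times\prod_{a>0}\Uc_{a,\Sigma}$, with $a$ non-divisible, is open. It contains the special fibre if no root is constant on $\Sigma$. The groups $\Uc_{a,y}(\bO)$ increase with $a(y)$ and shrink to $1$ as $a(y)\to-\infty$ \cite[4.3, 4.6]{BT84}.
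\end{enumerate}

Let $\Sigma$ be a non-empty subset of $\Bc$ meeting finitely many facets; since $\Bc$ is locally finite, this just means that $\Sigma$ is bounded. Let $\Gc_\Sigma$ be the closure of the diagonal in the product of the corresponding parahoric models. Choosing one point in each facet, we may always assume that $\Sigma$ is finite. The group scheme $\Gc_\Sigma$ is the only flat closed subscheme of $\prod_{y\in\Sigma}\Gc_y$ whose generic fibre is the diagonal. The same definition applies over $\bK$, and it commutes with base change to $\bO$.

\begin{lemma}\label{lemBasic}\leavevmode
\begin{enumerate}
\item For a flat $\Oc$-algebra $R$ we have $\Gc_\Sigma(R)=\bigcap_{y\in\Sigma}\Gc_y(R)$ in $G(R[1/t])$.
\item If $\Sigma$ lies in an apartment, then $\Gc_\Sigma$ is its Bruhat--Tits group scheme.
\item There is a complex $\Omega\supseteq\Sigma$ with $\Gc_\Omega=\Gc_\Sigma$.
\end{enumerate}
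\end{lemma}
Part (2) is essentially \cite[Corollary 4.2.6]{Bie}. Parts (1) and (2) also hold over $\bK$.
\begin{proof}
Part (1) holds because $R\to R[1/t]$ is injective.

For (2) we work over $\bO$ and compute the closure inside the product of the big cells, one factor at a time. For $\Tc$ it is the diagonal. For a root $a$, one of the $\Uc_{a,y}$ maps to all the others, and the closure is the graph of these maps. So $\Gc_\Sigma$ is smooth along the identity section, hence smooth. Now apply (1), (BT1) and (BT2).

For (3), let $\Omega$ be the set of all $y\in\Bc$ for which there is a map of models $\Gc_\Sigma\to\Gc_y$. It is a closed union of facets. If $y,y'\in\Omega$ and $z\in[y,y']$, we have maps $\Gc_\Sigma\to\Gc_{\{y,y'\}}\to\Gc_z$ by (1) and (2). So $\Omega$ is convex. Fix $x\in\Sigma$ and $n$ with $t^n\gf_x\subseteq\bigcap_{z\in\Sigma}\gf_z$. Applying (1) to the dual numbers over $\Oc$ gives $t^n\gf_x\subseteq\gf_y$ for all $y\in\Omega$. In an apartment containing $x$ and $y$, this bounds $|a(y)-a(x)|$ for every root $a$. Hence $\Omega$ is bounded, and $\Gc_\Omega=\Gc_\Sigma$ by (1).
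\end{proof}

\begin{example}\label{exGL}
For $G=\GL_r$, each $\Gc_\ff$ is the unit group of a hereditary order. By Lemma \ref{lemBasic} (1), $\Gc_\Omega$ is the unit group of the intersection of these orders. It is therefore smooth with connected fibres.

It is not always the limit of the $\Gc_\ff$. Let $r=2$, $k=\Fq$ and $q\geq3$, and let $\Omega$ be the union of the $q+1$ closed edges at a vertex. The limit is obtained from $\GL_2$ by adjoining, for each rational Borel subgroup $\{h=0\}$, a variable $v_h$ with $tv_h=h$. Its special fibre is $\Gm\times\mathbb A^{q+1}$, of dimension $q+2>4$, so it is not flat. Moreover, the fibres of $\Bun_{\Gc_\Omega}$ and $\varprojlim\Bun_{\Gc_\ff}$ over $\Bun_{\GL_2}$ are $\mathrm{PGL}_2$ and $(\mathbb P^1)^{q+1}$. So the first stack is not open in the second.
\end{example}

\begin{example}\label{exBall}
Let $G_K$ be split without factors of type $G_2$, let $x$ be hyperspecial, and let $n\geq1$. The fixed locus $\Omega_n$ of the $n$-th congruence subgroup of $\Gc_x(\bO)$ meets each apartment through $x$ in $\{y:|a(y)-a(x)|\leq n\text{ for all roots }a\}$. This set contains the points $x+na^\vee/2$. So its Bruhat--Tits group scheme is the dilatation of $\Gc_x$ along the corresponding maximal torus $T$ modulo $t^n$.

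If $u_a$ parametrises a root group of $\Gc_x$, then $T\cap u_a(1)Tu_a(1)^{-1}=\ker a$ as schemes. Hence the intersection of all these tori is the centre $Z$ of $\Gc_x$. For flat $R$, Lemma \ref{lemBasic} gives
$$\Gc_{\Omega_n}(R)=\{g\in\Gc_x(R): g\bmod t^n\in Z(R/t^n)\}.$$
For adjoint $G$ this is the principal congruence group scheme, in every characteristic.
\end{example}

\subsection{Smoothness in good characteristic}

\begin{theorem}\label{thmSmooth}
Under Condition \ref{cond}, $\Gc_\Sigma$ is smooth for every non-empty finite subset $\Sigma$ of the building of $G_{\bK}$.
\end{theorem}

In this subsection we work over $\bK$. If $T$ splits over a tame extension with Galois group $\Gamma$ and ring of integers $\Oc'$, then $\Lie\Tc=(X_*(T)\otimes\Oc')^\Gamma$, compare \cite{Edi92}. Taking $\Gamma$-invariants is exact, which explains why (G2) then amounts to smoothness of $Z(G)$.

\begin{lemma}\label{lemAd}
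Assume \textup{(G2)}, and write $\Gc^\ad_\Sigma$ for the group scheme attached to $G_\ad$. Then $\Gc_\Sigma$ is smooth if and only if $\Gc_\Sigma^\ad$ is smooth.
\end{lemma}
\begin{proof}
Fix $x\in\Sigma$. By (G2) and the big cells, $\Gc_x\to\Gc^\ad_x$ is smooth. Thus $\Hc_\Sigma=\Gc_x\times_{\Gc_x^\ad}\Gc_\Sigma^\ad$ is a model that is smooth over $\Gc_\Sigma^\ad$. Smoothness of a model can be tested along the identity section, so it suffices to show $\Hc_\Sigma=\Gc_\Sigma$.

For $y\in\Sigma$, the model $\Hc_{\{x,y\}}$ is smooth by Lemma \ref{lemBasic} (2). Its $\bO$-points lie in the kernel of the Kottwitz map and fix $y$. By (BT1) and (BT2) we obtain maps $\Hc_\Sigma\to\Hc_{\{x,y\}}\to\Gc_y$. The resulting map $\Hc_\Sigma\to\prod_y\Gc_y$ is a closed immersion, because its composite with the map to $\Gc_x\times\prod_y\Gc^\ad_y$ is one. Hence $\Hc_\Sigma=\Gc_\Sigma$.
\end{proof}

\begin{lemma}\label{lemLog}
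Let $G_0\subseteq\GL(V)$ be a reductive group over $\bar k$ whose centre acts by scalars. Assume that there is a $G_0$-equivariant projection $\mathrm{pr}\colon\End(V)\to\Lie G_0$. Then Theorem \ref{thmSmooth} holds for $G=G_0\otimes_{\bar k}\bK$.
\end{lemma}
\begin{proof}
Define $\lambda\colon G\to\Lie G$ by $\lambda(g)=\mathrm{pr}(g-1)$. This map commutes with conjugation, sends $1$ to $0$, and has the identity as its differential at $1$. We claim that
$$\lambda(\Gc_y(\bO))\subseteq\gf_y\quad\text{for every point $y$ of the building.}$$
By equivariance we may assume that $y$ lies in the apartment of a maximal torus $T_0\subseteq G_0$, with origin the point given by $G_0\otimes\bO$. Decompose $\End(V)$ into weight spaces and consider the ring
$$\mathfrak e_y=\bigoplus_\chi\End(V)_\chi\otimes t^{\lceil-\chi(y)\rceil}\bO.$$
The group $\Gc_y(\bO)$ is generated by $T_0(\bO)$ and the root elements $u_a(c)$ with $\mathrm{val}(c)\geq-a(y)$. We have $u_a(c)=\sum_nc^ne_n$ with $e_n\in\End(V)_{na}$. Hence $\Gc_y(\bO)\subseteq\mathfrak e_y$. As $\mathrm{pr}$ preserves weights, it maps $\mathfrak e_y$ to $\gf_y$. This proves the claim.

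We regard lattices as affine spaces over $\bO$. By (BT1), $\lambda$ extends to each $\Gc_y$, and we get a map
$$\Lambda\colon\prod_{y\in\Sigma}\Gc_y\longrightarrow\prod_{y\in\Sigma}\gf_y.$$
Its differential along the identity section is the identity. So $\Lambda$ is \'etale at the identity $e$ of the special fibre.

The diagonal copy of $\mathfrak h=\bigcap_y\gf_y$ is a saturated submodule of $\prod_y\gf_y$ of rank $d=\dim G$. Hence $W=\Lambda^{-1}(\mathfrak h)$ is a closed subscheme that is smooth of relative dimension $d$ at $e$. It contains the diagonal of the generic fibre, so it contains $\Gc_\Sigma$. The local ring of $W$ at $e$ is a domain of dimension $d+1$. Its quotient, the local ring of the flat scheme $\Gc_\Sigma$, has the same dimension. The two rings are therefore equal, and $\Gc_\Sigma$ is smooth.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmSmooth}]
By Lemma \ref{lemAd} we may assume that $G$ is adjoint. Then $G$ is a product of Weil restrictions of absolutely simple groups, and its parahoric models are the corresponding products of Weil restrictions. These operations preserve smoothness and closed immersions. So we may assume that $G$ is absolutely simple.

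Suppose first that $G$ is split. By Lemma \ref{lemAd} and (G1) we may replace it by $\GL_n$, by $\mathrm{Sp}_{2n}$ or $\SO_n$ with $p\neq2$, or by an adjoint exceptional group with $p$ good. Lemma \ref{lemLog} applies in each case. For the symplectic and orthogonal groups, the self-adjoint endomorphisms of the standard representation form a complement to the Lie algebra. For the exceptional groups we use the adjoint representation and the orthogonal projection for the trace form. This is possible since the Killing form is non-degenerate in good characteristic \cite[I.4--5]{SS70}.

Suppose now that $G$ is not split. It is of type ${}^2A_n$, ${}^2D_n$, ${}^2E_6$ or ${}^{3,6}D_4$. In the first two cases $\breve\Phi$ is of type $B$, $C$ or $BC$, so $p\neq2$. In the other cases it is $F_4$ or $G_2$, so $p>3$. Thus $G$ splits over a Galois extension $K'$ whose group $\Gamma$ has order prime to $p$, and $p$ is good for $G_{K'}$.

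View $\Sigma$ in the $\Gamma$-fixed part of the building over $K'$, and let $\Gc'_y$ and $\Gc'_\Sigma$ be the models over the ring of integers $\Oc'$ of $K'$. They are smooth by the split case. By \cite[Proposition 3.4]{Edi92}, the models
$$\Hc_y=(\Res_{\Oc'/\bO}\Gc'_y)^\Gamma\quad\text{and}\quad\Hc_\Sigma=(\Res_{\Oc'/\bO}\Gc'_\Sigma)^\Gamma$$
are smooth, and $\Hc_\Sigma$ is closed in $\prod_y\Hc_y$. Both $\Hc_y(\bO)$ and $\Gc_y(\bO)$ have finite index in the stabiliser of $y$. Two smooth models with connected fibres and commensurable groups of $\bO$-points coincide, by (BT1) and the connectedness of their positive loop groups. Hence $\Gc_y$ is the identity component of $\Hc_y$. So $\Hc_\Sigma\cap\prod_y\Gc_y$ is open in $\Hc_\Sigma$ and closed in $\prod_y\Gc_y$. It is therefore smooth and equal to $\Gc_\Sigma$.
\end{proof}

\subsection{The smoothening and the necessity of the condition}
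The group smoothening $\Gt_\Sigma\to\Gc_\Sigma$ is the smooth model with $\Gt_\Sigma(\bO)=\Gc_\Sigma(\bO)$, see \cite[7.1]{BLR90}.

\begin{definition}
We call $\Sigma$ \emph{separable} if $\Lie\Gt_\Sigma=\bigcap_{y\in\Sigma}\gf_y$.
\end{definition}

\begin{lemma}\label{lemSep}
We have $L^+\Gc_\Sigma=\bigcap_yL^+\Gc_y$ in $LG$, and $L^+\Gt_\Sigma$ is its reduced subgroup. The set $\Sigma$ is separable if and only if $L^+\Gc_\Sigma$ is reduced. In particular, $\Sigma$ is separable if $\Gc_\Sigma$ is smooth.
\end{lemma}
\begin{proof}
The first equality is Lemma \ref{lemBasic} (1). Fix $x\in\Sigma$. Both loop groups are closed in $L^+\Gc_x$. By (BT1), both contain its $n$-th congruence subgroup $C$ for large $n$. Now $L^+\Gt_\Sigma/C\subseteq L^+\Gc_\Sigma/C$ are algebraic groups with the same $\bar k$-points, and the first is smooth. They are equal exactly when their Lie algebras are equal. These Lie algebras are $\Lie\Gt_\Sigma/t^n\gf_x$ and $(\bigcap_y\gf_y)/t^n\gf_x$.
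\end{proof}

\begin{example}\label{exStar}
Let $G_K$ be split, let $x$ be a vertex, and let $M_x$ be the reductive quotient of the special fibre of $\Gc_x$. Let $\Omega$ be the union of the closed alcoves containing $x$. It is the fixed locus of the pro-unipotent radical of $\Gc_x(\bO)$. So it is a complex, and it satisfies $\Omega=\mathrm{cl}(\Omega)$ in the sense of \cite[Section 5.3]{Bie}.

The alcoves of $\Omega$ correspond to the Borel $k$-subgroups of $M_x$. As in Example \ref{exBall}, their intersection is the centre $Z(M_x)$. Hence $L^+\Gc_\Omega$ is the preimage of $Z(M_x)$ in $L^+\Gc_x$, and $\Omega$ is separable if and only if $Z(M_x)$ is smooth. This fails for hyperspecial $x$ if $Z(G)$ is not smooth. It also fails if $x$ corresponds to a simple root whose coefficient in the highest root is divisible by $p$.
\end{example}

This example proves the next proposition for split groups. The general argument also covers wild ramification.

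\begin{proposition}\label{propNec}
If $G_K$ is quasi-split and every complex in $\Bc$ is separable, then Condition \ref{cond} holds.
\end{proposition}
\begin{proof}
By Lemmas \ref{lemBasic} (3) and \ref{lemSep}, $L^+\Gc_\Sigma$ is reduced for every finite $\Sigma\subset\Bc$. Fix a maximal $K$-split torus $S$ with apartment $\Ac$, its centraliser $T$, and a Borel $K$-subgroup containing $T$. We base change all loop groups to $\bar k$.

\emph{Step 1: the group $A_\Sigma=L^+\Tc\cap L^+\Gc_\Sigma$ is reduced.} Choose a finite set $\Sigma_0\subset\Ac$ whose convex hull contains a large ball. By (BT1) and (BT3), we can arrange that every $\Uc_{a,\Sigma_0}$ maps to every $\Gc_y$ with $y\in\Sigma$. The big cell of $\Gc_{\Sigma_0}$ contains the special fibre, so it has the same $R[\![t]\!]$-points as $\Gc_{\Sigma_0}$. Therefore
$$L^+\Gc_{\Sigma_0\cup\Sigma}=\prod_{a<0}L^+\Uc_{a,\Sigma_0}\times A_\Sigma\times\prod_{a>0}L^+\Uc_{a,\Sigma_0}.$$
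So $A_\Sigma$ is a retract of a reduced scheme.

We apply this to points $uy$, where $y\in\Ac$ and $u\in U_a(K)$ for a root $a$ of $S$. Since $\Tc\subseteq\Gc_y$ and $\Uc_{a,y}$ is closed in $\Gc_y$, we have
\begin{equation}\label{eqA}
A_{\{uy\}}=\{\tau\in L^+\Tc:\ u^{-1}\tau u\tau^{-1}\in L^+\Uc_{a,y}\}.
\end{equation}
Recall from \cite[4.1--4.3]{BT84} that $U_a/U_{2a}$ is the vector group of a line over a finite separable extension $K_a/K$. The torus acts on it through a homomorphism $\tilde a\colon T\to\Res_{K_a/K}\Gm$. If $2a$ is not a root, then $\Uc_{a,y}$ is the vector group of a lattice over the ring of integers of $K_a$.

\emph{Step 2: \textup{(G1)} holds.} Suppose not. We construct a Frobenius-stable subset $\Psi\subseteq\breve\Phi$ such that $\Z\breve\Phi/\Z\Psi$ has $p$-torsion, and such that $2a$ is not a root for any $a\in\Psi|_S$.

If $p=2$ and $\breve\Phi$ is not reduced, let $\Psi$ be the set of divisible roots. Otherwise $p$ is bad for a reduced component of $\breve\Phi$. The corresponding $K$-simple factor is not of absolute type $A_{2n}$, so its root system over $K$ is reduced. In this component and its Frobenius conjugates, take the highest root $\sum m_i\alpha_i$ together with the simple roots $\alpha_i$ with $p\nmid m_i$. Then $\sum_{p\mid m_i}(m_i/p)\alpha_i$ has order $p$ modulo $\Z\Psi$.

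Fix $y\in\Ac$. For $a\in\Psi|_S$ choose $u_a$ with $\Uc_{a,y}(\Oc)=\mathfrak m_au_a$, where $\mathfrak m_a$ is the maximal ideal of $K_a$. Let $\Sigma=\{u_ay\}$. By \eqref{eqA}, $A_\Sigma$ is defined by the congruences $\tilde a(\tau)\equiv1\bmod\mathfrak m_a$. Now $L^+\Tc=\bar S\times N$, where $N$ is pro-unipotent and $\bar S$ is the reduction of the maximal $\bK$-split subtorus of $T$. The roots in $\breve\Phi$ above a given $a$ form one Frobenius orbit. So the congruences say that
$$A_\Sigma=\Big(\bigcap_{b\in\Psi}\ker(b\colon\bar S\to\Gm)\Big)\times N.$$
The first factor has character group $X^*(\bar S)/\Z\Psi$, which has $p$-torsion. This contradicts Step 1.

\emph{Step 3: \textup{(G2)} holds.} The maps $\tilde a$ for the simple roots identify $T_\ad$ with $\prod_a\Res_{K_a/K}\Gm$. So over $\bO$ we have $\Tc_\ad=\Res_{B/\bO}\Gm$, where $B$ is the ring of integers of a finite \'etale $\bK$-algebra $E$. Let $\pi\colon\Tc\to\Tc_\ad$ be the projection, and let $M\subseteq B$ be the image of its differential, an $\bO$-submodule. We must show that $M=B$. We first prove:
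\begin{equation}\label{eqCurve}
\text{if $e\in B$ and $1+ce\in\pi(\Tc(\bO))$ for almost all $c\in\bar k$, then $e\in M$.}
\end{equation}

Fix $n$. For each simple root $a$ choose $u_a\in U_a(K)\setminus U_{2a}(K)$, and let $\Sigma=\{u_ay\}$ with all $a(y)\ll0$. The conditions \eqref{eqA} depend only on $\pi(\tau)$. They define a subgroup $A'\subseteq L^+\Tc_\ad$ that contains a congruence subgroup and satisfies $A_\Sigma=\pi^{-1}(A')$. Projecting to $U_a/U_{2a}$ shows that $\Lie A'\subseteq t^nB$ once the $a(y)$ are negative enough.

Consider the algebraic groups $Q_0=L^+\Tc/A_\Sigma\subseteq Q=L^+\Tc_\ad/A'$. As $A_\Sigma$ is reduced, $\Lie Q_0$ is the image of $M$. For $e$ as in \eqref{eqCurve}, the curve $c\mapsto1+ce$ maps into $Q_0$. Its tangent vector at $c=0$ gives $e\in M+\Lie A'\subseteq M+t^nB$. Since $n$ is arbitrary, \eqref{eqCurve} follows.

Some positive power map of $T_\ad$ factors through $\pi$, and this factorisation extends to the connected N\'eron models. Also, $B^\times$ is divisible by every integer prime to $p$. So $\pi(\Tc(\bO))$ contains all $p^r$-th powers in $B^\times$, for some $r$. From $1+ce^{p^r}=(1+c^{1/p^r}e)^{p^r}$ and \eqref{eqCurve} we get $e^{p^r}\in M$ for all $e\in B$. These elements span $E$, because $E$ is \'etale. Thus $T\to T_\ad$ is smooth, which means that $Z=Z(G)$ is smooth.

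As $H^1(\bK,Z^\circ)=0$, the group $H^1(\bK,Z)$ is now killed by an integer prime to $p$. Hence $B^\times$ lies in the image of $T(\bK)$. The group $T(\bK)/\Tc(\bO)$ is finitely generated. So $B^\times/\pi(\Tc(\bO))$ is finitely generated and torsion, hence finite. For each $n$, the subgroup $Q_0$ therefore has finite index in the connected group $Q$, and $Q_0=Q$. This gives $B=M+t^nB$ for all $n$, so $M=B$.
\end{proof}

\section{Torsors under the group schemes $\Gc_\Omega$}\label{secTors}

In this section $G$ and the complex $\Omega$ are arbitrary, and all group schemes are taken over $X$. Put $\Pc=\prod_{\ff\prec\Omega}\Gc_\ff$, and let $r$ be the number of factors.

\subsection{A quasi-affine quotient}

\begin{proposition}\label{propQA}
The fppf quotient $Y=\Pc/\Gc_\Omega$ is a smooth quasi-affine $X$-scheme.
\end{proposition}
\begin{proof}
Over a noetherian base of dimension at most one, the quotient of a group scheme of finite type by a flat closed subgroup is a scheme \cite[Th\'eor\`eme 4.C]{Ana73}. So $Y$ is a separated $X$-scheme of finite type. It is smooth with geometrically irreducible fibres, because this holds for $\Pc$ and $\Pc\to Y$ is faithfully flat. Over $U$ it is the affine scheme $(\Gc|_U)^{r-1}$. By fpqc descent we may therefore replace the base by $\Spec\bO$.

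Now $Y$ is regular and integral, and its special fibre $Y_s$ is a prime divisor, equal to the divisor of $t$. Choose an affine open $W\subseteq Y$ that meets $Y_s$. Its complement is the support of an effective divisor $D$ \cite[21.12.7]{EGA}, which does not contain $Y_s$. The generic fibre of $Y$ is the variety underlying the reductive group $G^{r-1}$, so its Picard group is finite \cite[Section 6]{San81}. Hence there are $n\geq1$ and a rational function $h$ with $\mathrm{div}(h)=nD$ on the generic fibre. After multiplying $h$ by a power of $t$, we have $\mathrm{div}(h)=nD$ on $Y$. So $h$ is a regular function with non-vanishing locus $Y_h=W$.

The group $\Pc(\bO)$ surjects onto $\Pc(\bar k)$, which acts transitively on $Y_s(\bar k)$. So the translates of $W$, together with the affine generic fibre $Y_t$, cover $Y$. A quasi-compact scheme covered by affine non-vanishing loci of global functions is quasi-affine.
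\end{proof}

\begin{lemma}\label{lemExt}
Let $W\to X_S$ be quasi-affine and of finite presentation, and let $s$ be a section over $U_S$. The functor of those $S'\to S$ for which $s$ extends to $X_{S'}$ is represented by a quasi-compact immersion into $S$. This immersion is closed if $W\to X_S$ is affine. For $S'=\Spec R$, the section extends if and only if its restriction to $K_R$ extends to $\Oc_R$.
\end{lemma}
\begin{proof}
An extension is unique, as $U_{S'}$ is schematically dense in $X_{S'}$. We may assume $S=\Spec R_0$. Replace $X$ by an affine neighbourhood $\Spec A$ of $x_0$ on which $t$ generates the ideal of $x_0$. Then $W$ is a quasi-compact open subscheme of a closed subscheme $\overline W\subseteq\mathbb A^n_{X_S}$, and we can take $\overline W=W$ in the affine case.

The section is given by $n$ elements of $A[1/t]\otimes R_0$. It extends to $\mathbb A^n$ exactly when their polar parts vanish in
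$$(A[1/t]/A)\otimes_{\Fq}R=K_R/\Oc_R.$$
This defines a closed subscheme $S_0\subseteq S$ by finitely many equations. Over $S_0$ the extension lands in $\overline W$, by schematic density. The preimage of $\overline W\setminus W$ is a closed constructible subset of $x_0\times S_0$, which is finite over $S_0$. The complement of its image in $S_0$ is a quasi-compact open subscheme that represents the functor. Both conditions can be read off over $\Oc_R$.
\end{proof}

\subsection{The immersion theorem for bundles}
Let $\Mc_\Omega$ be the stack of tuples $(\Ec_\ff)_{\ff\prec\Omega}$ of $\Gc_\ff$-torsors on $X_S$, equipped with a transitive system of isomorphisms between their restrictions to $U_S$. Equivalently, it classifies a $\Pc$-torsor $\Fc$ together with a section of $\Fc/\Gc_\Omega$ over $U_S$.

\begin{lemma}\label{lemM}
There is a natural closed immersion $\varprojlim_{\ff\prec\Omega}\Bun_{\Gc_\ff}\to\Mc_\Omega$.
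\end{lemma}
\begin{proof}
Restricting an object of the limit to $U_S$ gives a functor from the poset of facets to the groupoid of $\Gc$-torsors on $U_S$. The nerve of this poset is the barycentric subdivision of $\Omega$, which is contractible as $\Omega$ is convex. So the functor gives a transitive system of isomorphisms. This identifies the limit with the full substack of $\Mc_\Omega$ on which, for all $\ff'\prec\ff$, the isomorphism over $U_S$ extends to an isomorphism $\Ec_\ff\times^{\Gc_\ff}\Gc_{\ff'}\cong\Ec_{\ff'}$. This condition is closed by Lemma \ref{lemExt}.
\end{proof}

\begin{theorem}\label{thmBun}
The map $\Bun_{\Gc_\Omega}\to\varprojlim_{\ff\prec\Omega}\Bun_{\Gc_\ff}$ is schematic and a quasi-compact immersion.
\end{theorem}
\begin{proof}
A $\Gc_\Omega$-torsor is the same as a $\Pc$-torsor $\Fc$ with a section of $\Fc/\Gc_\Omega=\Fc\times^\Pc Y$ over $X_S$. By Proposition \ref{propQA} and descent, $\Fc\times^\Pc Y$ is quasi-affine and of finite presentation over $X_S$. Lemma \ref{lemExt} shows that $\Bun_{\Gc_\Omega}\to\Mc_\Omega$ is a quasi-compact immersion. The map in the theorem is its base change along the monomorphism of Lemma \ref{lemM}.
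\end{proof}

Let $\Gc^\circ_\Omega\subseteq\Gt_\Omega$ be the open subgroup with connected fibres. It is again a smooth model.

\begin{proposition}\label{propBunSm}
The map $\Bun_{\Gt_\Omega}\to\varprojlim\Bun_{\Gc_\ff}$ is a quasi-compact immersion if $\Omega$ is separable, and it is not a monomorphism otherwise. The map $\Bun_{\Gc^\circ_\Omega}\to\varprojlim\Bun_{\Gc_\ff}$ always has finite geometric fibres.
\end{proposition}
\begin{proof}
Again we may replace the limit by $\Mc_\Omega$. Write $\mathbf L$ and $\mathbf L^+$ for the Weil restrictions to $\Fq$ of the loop groups. Fix a facet $\ff_0\prec\Omega$, and let $\Hc$ be $\Gt_\Omega$ or $\Gc_\Omega^\circ$. Given an $R$-point of $\Mc_\Omega$, we can trivialise $\Ec_{\ff_0}$ over $\Oc_R$ after an \'etale cover of $R$. By Beauville--Laszlo glueing, the fibre of $\Bun_\Hc$ over this point is then a base change of the orbit map
$$\mathbf L^+\Gc_{\ff_0}/\mathbf L^+\Hc\longrightarrow\prod_{\ff\prec\Omega}\mathbf LG/\mathbf L^+\Gc_\ff.$$
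The base point has stabiliser $\mathbf L^+\Gc_\Omega$. It lies in a stable closed subscheme of finite type on which the action factors through an algebraic group. Hence the quotient by the stabiliser maps to the target by an immersion.

By Lemma \ref{lemSep}, this proves the assertion for separable $\Omega$. It also proves the last assertion, since $\mathbf L^+\Gc^\circ_\Omega$ has finite index in the reduced stabiliser. Suppose finally that $\Omega$ is not separable. Glue a $\Gt_\Omega$-torsor by a point of $\mathbf L^+\Gc_\Omega$ that is not in $\mathbf L^+\Gt_\Omega$. Its trivialisation over $U_S$ is an isomorphism in $\Mc_\Omega$ that does not come from $\Bun_{\Gt_\Omega}$.
\end{proof}

\section{Level maps and integral models}\label{secModels}

\subsection{The limit of the parahoric moduli spaces}
Consider the connected graph whose vertices are the facets of $\Omega$ and whose edges are the relations $\ff'\prec\ff$. Choose a spanning tree $\mathsf T$, and let $\Ls_{\mathsf T}$ be the limit of the $\Shtm_{\Gc_\ff}$ along the edges of $\mathsf T$. Fix a facet $\ff_0\prec\Omega$ and write $J_\ff=\Gc_\ff(\Oc)$.

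\begin{lemma}\label{lemTree}\leavevmode
\begin{enumerate}
\item The map $\Ls_\Omega\to\Ls_{\mathsf T}$ is a closed immersion. Both stacks are schematic and proper over $\Shtm_{\Gc_{\ff_0}}$.
\item The base change of $\Ls_{\mathsf T}$ along $\Shtm_\infty\to\Shtm_{\Gc_{\ff_0}}$ is a finite disjoint union of copies of $\Shtm_\infty$. The copies are indexed by the tuples $(g_\ff J_\ff)\in\prod_\ff G(K)/J_\ff$ with $g_{\ff_0}=1$ that are compatible along $\mathsf T$. On such a copy, the $\Gc_\ff$-shtuka is glued using the given trivialisations multiplied by $g_\ff$.
\end{enumerate}
\end{lemma}
\begin{proof}
A point of $\Ls_{\mathsf T}$ gives a point of $\Mc_\Omega$ for each of the torsors $\Ec_0,\dots,\Ec_m$. It lies in $\Ls_\Omega$ exactly when all these points lie in $\varprojlim\Bun_{\Gc_\ff}$, since compatibility with the $\varphi_j$ and $\theta$ can be checked over $U_S$. So the first assertion follows from Lemma \ref{lemM}.

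Build $\mathsf T$ from $\ff_0$ by attaching one leaf at a time. Attaching a smaller facet does not change the limit. Attaching a larger facet $\ff$ to $\ff'$ replaces it by a base change of $\Shtm_{\Gc_\ff}\to\Shtm_{\Gc_{\ff'}}$. The remaining assertions follow by induction from Proposition \ref{propKnown} (2) and (3).
\end{proof}

\subsection{Integral models for arbitrary bounded subsets}

\begin{theorem}\label{thmImm}
The map $\Shtm_{\Gc_\Omega}\to\Ls_\Omega$ is schematic and a quasi-compact immersion. The maps
$$\Shtm_{J_\Omega}\longrightarrow\Shtm_{\Gc_\Omega}|_{U^I}\longrightarrow\Ls_\Omega|_{U^I}$$
are open and closed immersions.
\end{theorem}
\begin{proof}
Let $\Ec,\Ec'$ be $\Gc_\Omega$-torsors on an open subscheme $V\subseteq X_S$, and let $\Fc,\Fc'$ be the induced $\Pc$-torsors. A compatible system of isomorphisms between the induced $\Gc_\ff$-torsors is a section of $\Isom(\Fc,\Fc')$. Over $V\cap U_S$ it lies in the closed subscheme $\Isom(\Ec,\Ec')$. By schematic density it does so over $V$, so it comes from a unique isomorphism $\Ec\cong\Ec'$.

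Applying this to the $\varphi_j$ and $\theta$, we see that $\Sht_{\Gc_\Omega}\to\varprojlim\Sht_{\Gc_\ff}$ is a base change of
$$(\Bun_{\Gc_\Omega})^{m+1}\longrightarrow(\varprojlim\Bun_{\Gc_\ff})^{m+1}.$$
By Theorem \ref{thmBun} it is a quasi-compact immersion. Let $\mathscr N\subseteq\Sht_{\Gc_\Omega}$ be the preimage of $\Ls_\Omega$. It is a closed substack, and over $U^I$ it is the bounded locus. So $\Shtm_{\Gc_\Omega}$ is the closure of $\mathscr N|_{U^I}$ in $\mathscr N$. This proves the first assertion.

We now work on the copy of $\Shtm_\infty$ indexed by $(g_\ff J_\ff)$ in Lemma \ref{lemTree} (2). There the $\Pc$-torsors are trivialised over $\Oc_R$, and the section of $\Fc/\Gc_\Omega$ over $K_R$ is the constant point $(g_\ff^{-1})_\ff\cdot\Gc_\Omega\in Y(K)$. For $R\neq0$ it extends to $\Oc_R$ if and only if it lies in $Y(\Oc)$, because $Y$ is quasi-affine and $\Oc\to\Oc_R$ is faithfully flat. By Lemma \ref{lemExt}, the base change of $\mathscr N$ is thus a union of some of the copies. By descent, $\mathscr N|_{U^I}$ is open and closed in $\Ls_{\mathsf T}|_{U^I}$, and hence in $\Ls_\Omega|_{U^I}$.

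The copy with all $g_\ff=1$ belongs to this union. Its index has stabiliser $J_\Omega$ in $J_{\ff_0}$. So its $J_{\ff_0}$-orbit descends to an open and closed substack of $\mathscr N|_{U^I}$ isomorphic to $\Shtm_\infty/J_\Omega$.
\end{proof}

\begin{definition}\label{defModel}
Let $\SSht^{\leq\umu}_\Omega$ be the schematic closure of $\Shtm_{J_\Omega}$ in $\Ls_\Omega$, and let $\Sht_\Omega^+$ be its schematic closure in $\Shtm_{\Gc_\Omega}$.
\end{definition}

The stack $\Sht^+_\Omega$ is a union of irreducible components of $\Shtm_{\Gc_\Omega}$. If $\Gc_\Omega$ is smooth with connected fibres, it is the whole stack by Proposition \ref{propKnown} (1) and (3). In particular, for $\Omega$ in an apartment, $\SSht^{\leq\umu}_\Omega$ is the model of \cite{Bie}.

\begin{theorem}\label{thmLevel}\leavevmode
\begin{enumerate}
\item The map $\Sht^+_\Omega\to\SSht^{\leq\umu}_\Omega$ is a dense open immersion. Over $U^I$ both sides equal $\Shtm_{J_\Omega}$.
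\item For complexes $\Omega'\subseteq\Omega$, the projection induces a schematic, proper and surjective map $\SSht^{\leq\umu}_\Omega\to\SSht^{\leq\umu}_{\Omega'}$. Over $U^I$ it is finite \'etale of degree $[J_{\Omega'}:J_\Omega]$.
\item For $g\in G(K)$, the Hecke isomorphism $\Shtm_{gJ_\Omega g^{-1}}\cong\Shtm_{J_\Omega}$ extends to $\SSht^{\leq\umu}_{g\Omega}\cong\SSht^{\leq\umu}_\Omega$, compatibly with products in $G(K)$ and with level maps.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) By Theorem \ref{thmImm}, $\Shtm_{\Gc_\Omega}$ is closed in an open substack $\mathscr V\subseteq\Ls_\Omega$. Schematic closure commutes with restriction to open substacks. Hence $\Sht^+_\Omega=\SSht_\Omega^{\leq\umu}\cap\mathscr V$. Restricting to $U^I$ gives the second claim in the same way.

(2) Take $\ff_0\prec\Omega'$. Both $\Ls_\Omega$ and $\Ls_{\Omega'}$ are schematic and proper over $\Shtm_{\Gc_{\ff_0}}$, so $\Ls_\Omega\to\Ls_{\Omega'}$ is schematic and proper. It restricts to the finite \'etale surjection $\Shtm_{J_\Omega}\to\Shtm_{J_{\Omega'}}$. It therefore induces a schematic proper map of the closures. The image of this map is closed and contains a dense substack.

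(3) The translate $g\Gc_\ff$ is a $(\Gc_{g\ff},\Gc_\ff)$-bitorsor over $\Oc$ with generic fibre $G_K$. Glue it with $\Gc|_U$ to a bitorsor on $X$. Twisting by it gives an isomorphism $\Sht_{\Gc_{g\ff}}\cong\Sht_{\Gc_\ff}$ that does not change restrictions to $U_S$. Over $U^I$ this is the Hecke isomorphism, and it preserves the bound by Proposition \ref{propKnown} (1). These isomorphisms are compatible with the maps for $\ff'\prec\ff$ and with products. Now pass to limits and closures.
\end{proof}

This completes the proof of Theorem \ref{thmA}. The following example shows why we discard the components outside $\Sht^+_\Omega$.

\begin{example}\label{exSO5}
Let $G=\SO_5$ be split, with $p$ odd, and choose $\umu$ so that the stacks are non-empty. Let $\Omega'$ be the complex of Example \ref{exStar} for a vertex $x$ with $M_x=\SO_4$. Then $\Gc_{\Omega'}$ is smooth by Theorem \ref{thmSmooth}, and $L^+\Gc_x/L^+\Gc_{\Omega'}=\SO_4/\mu_2$. Over $U^I$, a geometric fibre of $\Shtm_{\Gc_{\Omega'}}\to\Shtm_{\Gc_x}$ is thus $(\SO_4/\mu_2)(k)$. The part lying in $\Shtm_{J_{\Omega'}}$ is the image of $\SO_4(k)$, which has index two.

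Now let $\Omega\supseteq\Omega'$ be a large ball as in Example \ref{exBall}. Then $\Gc_\Omega$ is smooth with connected fibres. So the closure of $\Shtm_{\Gc_\Omega}$ maps onto $\SSht^{\leq\umu}_{\Omega'}$ and misses the other half of $\Shtm_{\Gc_{\Omega'}}|_{U^I}$.
\end{example}

\subsection{Shtukas for the smoothening}

\begin{theorem}\label{thmSharp}
If $\Omega$ is separable, then $\Shtm_{\Gt_\Omega}\to\Ls_\Omega$ is a quasi-compact immersion for all $I$ and $\umu$. Otherwise there are $I$ and $\umu$ for which it is not a monomorphism.
\end{theorem}
\begin{proof}
Let $\Omega$ be separable, and consider two $\Gt_\Omega$-torsors on an open subscheme $V\subseteq X_S$. Whether an isomorphism over $V\cap U_S$ extends to $V$ can be tested on the completions $R[\![t]\!]$ along affine opens $\Spec R$ of $V\cap(x_0\times S)$. After an \'etale cover of $R$, both torsors are trivial there. By Lemma \ref{lemSep} we have $\Gt_\Omega(R[\![t]\!])=\bigcap_\ff\Gc_\ff(R[\![t]\!])$. So the isomorphism extends as soon as it does for all the induced $\Gc_\ff$-torsors. The first part of the proof of Theorem \ref{thmImm} now applies, with Proposition \ref{propBunSm} in place of Theorem \ref{thmBun}.

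Suppose that $\Omega$ is not separable, and let $R=\bar k[\epsilon]/(\epsilon^2)$. There is an element $g\equiv1\bmod\epsilon$ of $\bigcap_\ff L^+\Gc_\ff(R)$ that does not lie in $L^+\Gt_\Omega(R)$. Choose $\umu$ and $\underline y$ by Lemma \ref{lemSchubert}, for $\Hc=\Gt_\Omega$ and some $\ff\prec\Omega$.

Let $\Ec_0$ be the trivial $\Gt_\Omega$-torsor on $X_R$, and let $\varphi\colon\Ec_1\dashrightarrow\Ec_0$ be its modification at $\bar x_0$ by $g$. The Frobenius of $R$ kills $\epsilon$, so $\sigma^*\Ec_1$ is canonically trivial. Let $\theta$ be this trivialisation. We obtain a shtuka with constant legs $\underline y$, and it is bounded by the choice of $\umu$. The same construction with $1$ in place of $g$ gives a second bounded shtuka. The two have isomorphic images in $\Ls_\Omega$, because $g$ lies in every $L^+\Gc_\ff$. They are not isomorphic, because $\varphi$ extends across $\bar x_0$ only for the second.
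\end{proof}

Theorem \ref{thmB} follows by combining Theorems \ref{thmSmooth} and \ref{thmSharp} with Propositions \ref{propNec} and \ref{propBunSm}. In the smallest case a single leg suffices.

\begin{example}\label{exSL2}
Let $G=\SL_2$ and $p=2$, and let $\Omega$ be the union of the closed edges at a vertex. By Example \ref{exStar}, $\Gt_\Omega$ is the first congruence group scheme, while $L^+\Gc_\Omega$ is the preimage of $\mu_2$. Let $\zeta$ be the value of $t$ at a leg near $\bar x_0$. Let $N$ run through the nilpotent cone $\{a^2+bc=0\}\subset\mathfrak{sl}_2$, which is reduced. The matrices
$$1+\frac{t}{t-\zeta}\,N$$
define a family in the Beilinson--Drinfeld Grassmannian of $\Gt_\Omega$. It is bounded by the coroot $\alpha^\vee$ for $\zeta\neq0$, hence everywhere. As $p=2$, the scalar matrix $N=\epsilon$ is a $\bar k[\epsilon]/(\epsilon^2)$-point of the cone. At $\zeta=0$ it gives $g=1+\epsilon\in\mu_2$. By the proof above, $\Sht^{\leq\alpha^\vee}_{\Gt_\Omega}\to\Ls_\Omega$ is not a monomorphism.
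\end{example}

If we allow a finite map to $\Ls_\Omega$ in place of a closed immersion, we can work with smooth connected group schemes in every characteristic.

\begin{theorem}\label{thmConn}
Let $G$ and $\Omega$ be arbitrary, and let $\SSht^\circ_\Omega$ be the relative normalisation of $\Ls_\Omega$ in $\Shtm_{\Gc_\Omega^\circ}$. Then $\SSht^\circ_\Omega$ is finite over $\Ls_\Omega$. It contains $\Shtm_{\Gc_\Omega^\circ}$ as a dense open substack, with equality over $U^I$. For $\Omega'\subseteq\Omega$ the level map extends to a schematic, proper and surjective map $\SSht^\circ_\Omega\to\SSht^\circ_{\Omega'}$ that is finite \'etale over $U^I$.
\end{theorem}
\begin{proof}
The map $\Shtm_{\Gc^\circ_\Omega}\to\Ls_\Omega$ is schematic, separated and of finite type, by Proposition \ref{propKnown} (2) and Lemma \ref{lemTree}. A point in one of its fibres is determined by its underlying torsors. So the map is quasi-finite by Proposition \ref{propBunSm}. Its source is reduced.

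Relative normalisation commutes with smooth base change, so we may argue on an atlas of $\Ls_\Omega$. There the normalisation is finite, and it contains the source as a dense open subscheme by Zariski's main theorem \cite[Tags 03GV, 03GR, 02LR]{Stacks}. Over $U^I$ the source is $\Shtm_\infty/\Gc_\Omega^\circ(\Oc)$. This is already finite over $\Ls_\Omega|_{U^I}$, so nothing is added there.

By (BT1) there is a map $\Gc_\Omega^\circ\to\Gc^\circ_{\Omega'}$. The induced level map extends by functoriality of normalisation \cite[Tag 035J]{Stacks}. Its properties follow as in Theorem \ref{thmLevel} (2).
\end{proof}

\subsection{The case of arbitrary smooth models}
We finish by showing that the analogue of Theorem \ref{thmConn} for the class of all smooth models is false, whatever construction is used.

Let $G$ be split and constant, of rank at least two, and let $x_0$ be rational. Let $T$ be a split maximal torus and $\Ic$ an Iwahori model containing $T$. Choose cocharacters $\lambda_1,\lambda_2$ and characters $\chi_1,\chi_2$ of $T$ with $\langle\chi_i,\lambda_j\rangle=\delta_{ij}$, and put $\umu=(\lambda_1,\lambda_2,-\lambda_1-\lambda_2)$, with the trivial partition. Let $\Hc_0$ be the dilatation of $\Ic$ along the kernel of $\Ic_k\to T$. For $n\geq1$, let $\Hc_n$ be the dilatation along the kernel of $\psi_n=\chi_1-n\chi_2\colon\Ic_k\to\Gm$. These are smooth models with connected fibres, and there are maps $\Hc_0\to\Hc_n\to\Ic$.

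\begin{proposition}\label{propNoGo}
There is no family of open immersions $\Shtm_{\Hc_n}\subseteq\mathscr X_n$ over $\Shtm_\Ic$, for $n\geq0$, such that each $\mathscr X_n$ is schematic and proper over $\Shtm_\Ic$ and each level map $\Shtm_{\Hc_0}\to\Shtm_{\Hc_n}$ extends to a map $\mathscr X_0\to\mathscr X_n$ over $\Shtm_\Ic$.
\end{proposition}
\begin{proof}
An $\Hc_0$-torsor on $X_S$ is an $\Ic$-torsor with a section of the induced $T$-torsor on $x_0\times S$. For $\Hc_n$ one takes instead a section of its push-out along $\psi_n$; see \cite{MRR}.

Let $B=\Spec\bar k[\![z_1,z_2]\!]$ and $B^\circ=\{z_1z_2\neq0\}$. Define two legs by $t\mapsto z_i^{q-1}$, and take a constant third leg in $U$. The three cocharacters add up to zero and $B$ is strictly henselian. So the Lang isogeny of the Jacobian provides a $T$-shtuka of type $\umu$ with these legs. It defines a map $B\to\Shtm_\Ic$.

Let $e$ be a section of its torsor $\Ec_1$ on $x_0\times B$. Over $B^\circ$ we have
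$$\theta\varphi(e)=\sigma^*e\cdot w\,\lambda_1(z_1^{q-1})\lambda_2(z_2^{q-1})\qquad\text{with }w\in T(B).$$
Rescaling $e$ by a $(q-1)$-th root of $w$, we may assume $w=1$. Then $e'=e\,\lambda_1(z_1)\lambda_2(z_2)$ satisfies $\theta\varphi(e')=\sigma^*e'$. It defines a lift $B^\circ\to\Shtm_{\Hc_0}$.

Suppose that the $\mathscr X_n$ exist. Let $W$ be the closure of $B^\circ$ in $B\times_{\Shtm_\Ic}\mathscr X_0$. It is an integral proper $B$-scheme. For $n\geq1$, let $W_n\subseteq W$ be the open preimage of $\Shtm_{\Hc_n}$. On $W_n$ the section $\psi_n(e')=\psi_n(e)\,z_1z_2^{-n}$ extends, so $z_1z_2^{-n}$ is a unit. For $n\neq n'$ it follows that $z_2$ is a unit on $W_n\cap W_{n'}$. Hence the $W_n$ cut out pairwise disjoint open subsets of the closed fibre of $W$.

Each of these subsets is non-empty. On the trait $C=\{z_1=z_2^n\}\subset B$, the section $\psi_n(e)$ agrees generically with $\psi_n(e')$. It thus defines a map $C\to\Shtm_{\Hc_n}$. The generic point of $C$ lies in $B^\circ$, so $C$ also lifts to $W$ by properness. The two resulting maps $C\to\mathscr X_n$ agree by separatedness. So the lift lands in $W_n$.

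A noetherian space has no infinite family of disjoint non-empty open subsets. This is a contradiction.
\end{proof}

\end{document}
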